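\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A Short Derivation of the 3D Quintic NLS]{A Short Derivation of the
$\mathbb{T}^{3}$ Energy-critical NLS from Quantum Many-body Dynamics}
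\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of X. Chen and Holmer that the defocusing
quintic NLS on $\T^3$ is the mean-field limit of bosons with a three-body
interaction, for $H^1$ data with bounded energy per particle. One double
commutator gives all of the energy estimates. The coupling term converges
because of an $L^2$ bound on the empirical measure of the particles. The limit
is identified by testing its de Finetti measure against the NLS flow, which is
Lipschitz in $H^{-1}$ by symplectic duality. We quote two results: the quantum
de Finetti theorem and the well-posedness theorem of Ionescu and Pausader. The
proof covers the scaling parameters $0<\beta<1/8$, which include the original
range $0<\beta<1/9$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\T^3=(\R/2\pi\Z)^3$. X. Chen and Holmer \cite{CH} proved that the
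defocusing energy-critical nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
i\partial_t\phi=-\Delta\phi+b_0|\phi|^4\phi\quad\text{in }\R\times\T^3
\end{equation}
is, at $H^1$ regularity, the mean-field limit of the bosonic dynamics
\begin{equation}\label{eq:Nbody}
i\partial_t\psi_N=H_N\psi_N,\qquad \psi_N(t)\in L^2_s(\T^{3N}),
\end{equation}
generated by
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N(-\Delta_{x_j})
+\frac1{N^2}\sum_{1\le i<j<m\le N}V_N(x_i-x_j,x_i-x_m).
\end{equation}
Here $V_N$ is the periodization of $N^{6\beta}V(N^\beta x,N^\beta y)$. Write
\[
\gamma_N^{(k)}=\Tr_{k+1,\dots,N}|\psi_N\rangle\langle\psi_N|
\]
for the marginal densities, and $\Phi_t$ for the global flow of \eqref{eq:NLS}
on $H^1(\T^3)$ constructed by Ionescu and Pausader \cite{IP}. The purpose of
this paper is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
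Let $0\le V\in C_c^\infty(\R^3\times\R^3)$ and $0<\beta<\frac18$, and put
$b_0=\frac12\int V$. Let $\psi_N$ solve \eqref{eq:Nbody}, and suppose that
\begin{itemize}
\item[(a)] $\|\psi_N(0)\|_{L^2}=1$;
\item[(b)] $\Tr\big|\gamma_N^{(1)}(0)-|\phi_0\rangle\langle\phi_0|\big|\to0$
for some $\phi_0\in H^1(\T^3)$;
\item[(c)] $\sup_N N^{-1}\langle\psi_N(0),H_N\psi_N(0)\rangle<\infty$.
\end{itemize}
Then, with $\phi(t)=\Phi_t\phi_0$, we have for all $t\ge0$ and $k\ge1$
\[
\lim_{N\to\infty}\Tr\Big|\gamma_N^{(k)}(t)
-|\phi(t)\rangle\langle\phi(t)|^{\otimes k}\Big|=0.
\]
\end{theorem}

For $\beta<\frac19$ this is \cite[Theorem 1.1]{CH}. It also contains
\cite[Theorem 1.2]{CH}, which has a stronger hypothesis in place of (c).

\begin{remark}[Conventions]\label{rem:conv}
(i) The operator $H_N$ on $L^2_s$ is defined by its quadratic form. Averaging
$V(x_1-x_2,x_1-x_3)$ over the permutations of $x_1,x_2,x_3$ changes neither this
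form nor $\int V$, and it preserves the hypotheses on $V$. We therefore assume
that $V(x_1-x_2,x_1-x_3)$ is symmetric in the three points.

(ii) In \eqref{eq:H} each particle meets about $N^2/2$ pairs, which accounts for
the factor $\frac12$ in $b_0$, as in \cite{NS}. The hierarchy in \cite{CH}
counts ordered pairs, and the constant is printed there as $\int V$. That
normalization corresponds to writing $2V$ for $V$ in \eqref{eq:H}.
\end{remark}

We deduce Theorem \ref{thm:main} from a statement with an energy cutoff. For
$R\ge1$, let $\cE_N^R\subset L^2_s(\T^{3N})$ be the span of the eigenfunctions
of $h_N=1+N^{-1}H_N$ with eigenvalue at most $R^2$. This space is finite
dimensional, consists of smooth functions, and is invariant under
\eqref{eq:Nbody}. Let
\[
\cB_R=\{u:\|u\|_{L^2}=1,\ \|u\|_{H^1}\le R\},
\]
which is a compact metric space for the $L^2(\T^3)$ distance.

\begin{theorem}\label{thm:cutoff}
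Let $V,\beta,b_0$ be as above, and let $\psi_N(0)\in\cE_N^R$ be unit vectors.
Every subsequence has a further subsequence along which, for some Borel
probability measure $\mu_0$ on $\cB_R$,
\[
\gamma_N^{(k)}(t)\to\int|\Phi_tu\rangle\langle\Phi_tu|^{\otimes k}\,d\mu_0(u)
\]
in trace norm for all $t\ge0$ and $k\ge1$.
\end{theorem}

Physically, Theorem \ref{thm:main} says that a Bose--Einstein condensate remains
condensed and that its wave function follows \eqref{eq:NLS}. Formally, the BBGKY
hierarchy satisfied by $\gamma_N^{(k)}$ tends to the Gross--Pitaevskii (GP)
hierarchy
\begin{equation}\label{eq:GP}
\begin{split}
i\partial_t\gamma^{(k)}={}&\sum_{j=1}^k[-\Delta_{x_j},\gamma^{(k)}]\\
&+b_0\sum_{j=1}^k\Tr_{k+1,k+2}
\big[\delta(x_j-x_{k+1})\delta(x_j-x_{k+2}),\gamma^{(k+2)}\big],
\end{split}
\end{equation}
of which $|\phi(t)\rangle\langle\phi(t)|^{\otimes k}$ is a solution.

Erd\H{o}s, Schlein, and Yau \cite{ESY} made such a limit rigorous for the 3D
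cubic NLS in four steps: energy estimates, compactness, convergence, and
uniqueness. Their uniqueness proof used Feynman graphs. Klainerman and Machedon
\cite{KM} found a proof based on a combinatorial ``board game'' under an extra
space-time bound, and T. Chen, Hainzl, Pavlovi\'c, and Seiringer \cite{CHPS}
removed that bound with the quantum de Finetti theorem. For three-body
interactions, T. Chen and Pavlovi\'c \cite{CP} treated dimensions one and two,
and Hong, Taliaferro, and Xie \cite{HTX} proved uniqueness of small solutions of
the hierarchy in dimension three. After \cite{CH}, Nam and Salzmann \cite{NS}
obtained rates for $\beta<\frac16$ and $H^4$ data, and Triay and Visconti
\cite{TV} reached $\beta=\frac12$ on $\R^3$ for $H^6$ data. These two results
assume more about the initial energy than (c), which allows $o(N)$ particles
outside the condensate to carry an energy of order $N$.

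Three parts of \cite{CH} are long. The energy estimates expand a product of two
Hamiltonians and sort the terms by the overlap of their indices. The convergence
proof has to avoid a false endpoint trace inequality, and does so with a
frequency interaction analysis and the finite dimensional quantum de Finetti
theorem. The uniqueness proof has no small factor coming from a short time
interval, because \eqref{eq:NLS} is critical. It creates one by propagating a
frequency localization through the hierarchy, and then uses the board game and
refined multilinear estimates.

The third part was simplified in 2026 by X. Chen, Holmer, and Shen \cite{CHS}.
They use high-low multilinear estimates to show that $\Phi_t$ is Lipschitz in
$H^{-1}$, for a short time, on data with a small high frequency tail. They then
differentiate $\Phi_{T-t}u(t)$ along a weak solution $u$, remove the condition
on the tail by an energy defect argument, and pass to \eqref{eq:GP} by the
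transfer principle of Ammari, Liard, and Rouffort \cite{ALR}. Together with
\cite[\S\S2--4]{CH}, this is the simplest earlier proof of the theorem that we
know. Shortly before \cite{CHS}, Luo and Zheng \cite{LZ} proved unconditional
uniqueness for the cubic NLS in $H^{1/2}(\T^3)$. They also compare a solution
with a flow, and they obtain the required $H^{-1/2}$ stability, locally and for
truncated flows, from the conservation of the symplectic form.

\subsection{Outline of the Paper}

We keep the four steps and replace each of the three long arguments.

In \S\ref{sec:energy} we bound all powers of the kinetic energy per particle by
one double commutator. The identity we use is the one behind the IMS formula
\cite{CFKS}. An induction on moments inside a spectral subspace appears, for the
number of excitations, in \cite{BBCS}. In \S\ref{sec:compact} we record the
standard compactness statement that follows, at a fixed time.

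In \S\ref{sec:conv} we prove convergence. We write the potential felt by one
particle as a quadratic function of the empirical measure of the others, and
replace the scale $N^{-\beta}$ by a fixed scale, in the spirit of the two-block
estimate of \cite{GPV}. From \cite[\S3]{CH} we borrow the idea of applying
Cauchy--Schwarz against the potential energy. What remains is an $L^2$ bound on
the empirical measure. It involves only two particles and is subcritical.

In \S\ref{sec:unique} we prove uniqueness. The use of $H^{-1}$ stability is that
of \cite{CHS}, and the symplectic duality and the truncation in frequency are
those of \cite{LZ}. We make two changes. First, we deduce $H^{-1}$ stability on
whole $H^1$ balls, for all bounded times, from $H^1$ stability alone. This makes
multilinear estimates, frequency tails, and the energy defect unnecessary.
Second, we apply the stability directly to the de Finetti measure, so no
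transfer principle is needed. The reading of a hierarchy as a Liouville equation
comes from \cite{AN,ALR}, and testing against observables carried by the
limiting flow is familiar from classical mean-field limits \cite{MMW}.

In \S\ref{sec:end} we remove the cutoff. Apart from textbook analysis, we quote
only Theorems \ref{thm:qdf} and \ref{thm:IP}. The latter takes from \cite{IP}
both global existence and Lipschitz dependence on bounded sets of data. It
concerns only the strong solutions constructed there.

\subsection{Notation}

Inner products are conjugate linear in the first entry, and $\|\cdot\|$ is the
$L^2$ norm. We put $S_j=(1-\Delta_{x_j})^{1/2}$, and $P_M$ is the orthogonal
projection onto the frequencies $|p|\le M$ on $\T^3$. For $0<\ell\le1$, let
$V^\ell$ be the periodization of $\ell^{-6}V(x/\ell,y/\ell)$, and let
$V^\ell_{i,j,m}=V^\ell(x_i-x_j,x_i-x_m)$. Thus $V_N=V^{\ell_N}$ with
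$\ell_N=N^{-\beta}$. The Fourier transform $\widehat V$, suitably normalized, is
a Schwartz function, and
\begin{equation}\label{eq:Fourier}
\begin{gathered}
V^\ell(x,y)=\sum_{p,q\in\Z^3}\widehat V(\ell p,\ell q)e^{i(p\cdot x+q\cdot y)},\\
\sum_{p,q\in\Z^3}|\widehat V(\ell p,\ell q)|\,(|p|+|q|)^r\le C_r\ell^{-6-r}
\qquad(r\ge0).
\end{gathered}
\end{equation}
In particular $\|V^\ell\|_{L^\infty}\le C\ell^{-6}$. Throughout,
$0<\beta<\frac18$.

\section{Energy Estimates via a Double Commutator}\label{sec:energy}

\begin{theorem}\label{thm:energy}
Let $\psi_N\in\cE_N^R$, $N\ge3$, be unit vectors. Then
\begin{equation}\label{eq:first}
\|S_1\psi_N\|\le R,\qquad
\langle\psi_N,V^{\ell_N}_{1,2,3}\psi_N\rangle\le27R^2,
\end{equation}
and, for every $k\ge1$,
\begin{equation}\label{eq:moments}
\limsup_{N\to\infty}\|S_1\cdots S_k\psi_N\|\le R^k.
\end{equation}
\end{theorem}

\begin{proof}
Write $h_N=D^2+W$, where
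\[
D=\Big(\frac1N\sum_{j=1}^NS_j^2\Big)^{1/2},\qquad
W=\frac1{N^3}\sum_{i<j<m}V^{\ell_N}_{i,j,m}\ge0.
\]
Both $D^2$ and $W$ have expectation at most $R^2$ in $\psi_N$. By symmetry and
$\binom N3\ge N^3/27$, this gives \eqref{eq:first}.

Let $\alpha_k$ be the maximum of $\|D^k\psi\|$ over unit vectors
$\psi\in\cE_N^R$, so that $\alpha_0=1$ and $\alpha_1\le R$. For such $\psi$ and
$k\ge1$,
\begin{equation}\label{eq:IMS}
\begin{split}
\|D^{k+1}\psi\|^2&\le\langle D^k\psi,h_ND^k\psi\rangle\\
&=\re\langle D^{k+1}\psi,D^{k-1}h_N\psi\rangle
-\tfrac12\langle\psi,[D^k,[D^k,W]]\psi\rangle.
\end{split}
\end{equation}
Since $h_N\psi\in\cE_N^R$ and $\|h_N\psi\|\le R^2$, the first term is at most
$R^2\alpha_{k+1}\alpha_{k-1}$.

For the second term, expand
$W=\sum_{\theta\in\Z^{3N}}c_\theta e^{i\theta\cdot\mathbf x}$. The mode $(p,q)$
of $V^{\ell_N}_{i,j,m}$ has a frequency $\theta$ with $|\theta|\le2(|p|+|q|)$.
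Hence, with $s_\theta=|\theta|/\sqrt N$, \eqref{eq:Fourier} gives
\begin{equation}\label{eq:ctheta}
\sum_\theta|c_\theta|s_\theta^r\le C_rN^{(6+r)\beta-r/2}\le C_rN^{8\beta-1}
\qquad(r\ge2).
\end{equation}
The symbol of $D$ is $d(\xi)=(1+|\xi|^2/N)^{1/2}$, and
\[
\langle\psi,[D^k,[D^k,W]]\psi\rangle
=\sum_{\theta,\xi}c_\theta\big(d(\xi+\theta)^k-d(\xi)^k\big)^2\,
\overline{\widehat\psi(\xi+\theta)}\,\widehat\psi(\xi).
\]
The numbers $d(\xi+\theta)$ and $d(\xi)$ are at least $1$ and differ by at most
$s_\theta$, so the larger is at most $1+s_\theta$ times the smaller. By the mean
value theorem,
\[
\big(d(\xi+\theta)^k-d(\xi)^k\big)^2
\le k^2s_\theta^2(1+s_\theta)^{k-1}d(\xi+\theta)^{k-1}d(\xi)^{k-1}.
\]
By Cauchy--Schwarz in $\xi$ and \eqref{eq:ctheta}, the second term in
\eqref{eq:IMS} is at most $\eps_N\alpha_{k-1}^2$ in absolute value, where
$\eps_N=C_kN^{8\beta-1}\to0$. We arrive at
\[
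\alpha_{k+1}^2\le R^2\alpha_{k+1}\alpha_{k-1}+\eps_N\alpha_{k-1}^2,
\qquad\text{hence}\qquad
\alpha_{k+1}\le(R^2+\sqrt{\eps_N})\,\alpha_{k-1}.
\]
By induction, $\limsup_N\alpha_k\le R^k$. Finally, expand $D^{2k}$ into products
of the commuting positive operators $S_j^2$, and keep those with distinct
indices. This gives
\[
N^{-k}N(N-1)\cdots(N-k+1)\,\|S_1\cdots S_k\psi_N\|^2\le\alpha_k^2,
\]
and \eqref{eq:moments} follows.
\end{proof}

\section{Compactness at a Fixed Time}\label{sec:compact}

We call a measure \emph{phase invariant} if it is invariant under
$u\mapsto e^{i\theta}u$ for all $\theta\in\R$. From now on, $N$ may run through
any infinite set of positive integers.

\begin{definition}
Let $\psi_N\in\cE_N^R$ be unit vectors, and let $\mu$ be a phase invariant Borel
probability measure on $\cB_R$. We write $\psi_N\Rightarrow\mu$ if, for every
$k$,
\[
\gamma_N^{(k)}\to\int|u\rangle\langle u|^{\otimes k}\,d\mu(u)
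\quad\text{in trace norm.}
\]
\end{definition}

\begin{theorem}\label{thm:compact}
Every sequence of unit vectors $\psi_N\in\cE_N^R$ has a subsequence along which
$\psi_N\Rightarrow\mu$ for some $\mu$.
\end{theorem}

We use the quantum de Finetti theorem in the following form.

\begin{theorem}[{\cite{HM}, \cite[Theorem 2.1]{LNR}}]\label{thm:qdf}
Let $\gamma^{(k)}\ge0$, $k\ge1$, be operators of trace one on $L^2_s(\T^{3k})$
with $\Tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$. There is a unique phase invariant
Borel probability measure $\mu$ on the unit sphere of $L^2(\T^3)$ such that
$\gamma^{(k)}=\int|u\rangle\langle u|^{\otimes k}d\mu(u)$ for all $k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The projection $P=P_M^{\otimes k}$ has finite rank. By Cauchy--Schwarz and
\eqref{eq:first},
\[
\Tr\big|\gamma_N^{(k)}-P\gamma_N^{(k)}P\big|
\le2\big(\Tr(1-P)\gamma_N^{(k)}\big)^{1/2}\le2\sqrt k\,R/M.
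\]
So $\{\gamma_N^{(k)}\}_N$ is precompact in trace norm, and a diagonal
subsequence converges for every $k$. The limits satisfy the hypotheses of
Theorem \ref{thm:qdf}, which provides $\mu$. By \eqref{eq:moments},
\[
\int\|P_Mu\|_{H^1}^{2k}\,d\mu(u)=\lim_N\|PS_1\cdots S_k\psi_N\|^2\le R^{2k}.
\]
As in \cite{CHPS}, letting $k\to\infty$ shows that $\|P_Mu\|_{H^1}\le R$ for
$\mu$-almost every $u$. Since $M$ is arbitrary, $\mu(\cB_R)=1$.
\end{proof}

\section{Convergence via the Empirical Measure}\label{sec:conv}

Equation \eqref{eq:NLS} reads $\partial_t\phi=X(\phi)$, where
\[
X(u)=i\Delta u-ib_0|u|^4u.
\]
Since $H^1\subset L^6$ and $L^{6/5}\subset H^{-1}$, the map $X:H^1\to H^{-1}$ is
Lipschitz on bounded sets.

A \emph{test operator} is a self-adjoint operator $J$ on $L^2(\T^{3k})$ with
$J=P_M^{\otimes k}JP_M^{\otimes k}$ for some $k$ and $M$. It has a smooth
kernel, and we let it act on the first $k$ variables of $\psi_N$. The function
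$G_J(u)=\langle u^{\otimes k},Ju^{\otimes k}\rangle$ is a real polynomial in
$P_Mu$. Its real derivative in the direction $X(u)$ is
\begin{equation}\label{eq:Gprime}
G_J'(u)[X(u)]=2\im\sum_{j=1}^k\big\langle Ju^{\otimes k},
\big(-\Delta_{x_j}+b_0|u(x_j)|^4\big)u^{\otimes k}\big\rangle.
\end{equation}
For $\gamma^{(k)}(t)=\int|u\rangle\langle u|^{\otimes k}d\mu_t$, the hierarchy
\eqref{eq:GP} tested against $J$ therefore becomes
\begin{equation}\label{eq:Liouville}
\int G_J\,d\mu_t-\int G_J\,d\mu_0=\int_0^t\int G_J'(u)[X(u)]\,d\mu_s(u)\,ds.
\end{equation}
This is the only form of \eqref{eq:GP} that we use.

\begin{theorem}\label{thm:conv}
Let $\psi_N(0)\in\cE_N^R$ be unit vectors. Along a subsequence,
$\psi_N(t)\Rightarrow\mu_t$ for every $t\ge0$, and the measures $\mu_t$ satisfy
\eqref{eq:Liouville} for every test operator $J$.
\end{theorem}

Since
\begin{equation}\label{eq:ddt}
\frac d{dt}\langle\psi_N(t),J\psi_N(t)\rangle
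=2\im\langle J\psi_N(t),H_N\psi_N(t)\rangle,
\end{equation}
Theorem \ref{thm:conv} reduces to a statement in which time does not appear.

\begin{proposition}\label{prop:static}
If $\psi_N\Rightarrow\mu$ and $J$ is a test operator, then
\[
\lim_{N\to\infty}2\im\langle J\psi_N,H_N\psi_N\rangle
=\int G_J'(u)[X(u)]\,d\mu(u).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
For each $N$, the right side of \eqref{eq:ddt} is bounded in $t$. The bound is
uniform in $N$. Otherwise it would blow up along some sequence $\psi_N(t_N)$,
contradicting Theorem \ref{thm:compact} and Proposition \ref{prop:static}.

The test operators are spanned by a countable set. By Arzel\`a--Ascoli and a
diagonal argument, there is a subsequence along which
$\Tr J\gamma_N^{(k)}(t)$ converges for all $J$ and $t\ge0$. Test operators
separate trace class operators, so Theorem \ref{thm:compact} shows that
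$\psi_N(t)\Rightarrow\mu_t$ along this same subsequence. Now integrate
\eqref{eq:ddt}, and use Proposition \ref{prop:static} and bounded convergence.
\end{proof}

In the rest of this section, $\psi_N\Rightarrow\mu$ and $N$ is large. Constants
may depend on $V,R,k,J$, but not on $N$, $\ell$, or the parameter $M$ used below,
unless indicated.

\subsection{Proof of Proposition \ref{prop:static}}

The terms of $H_N$ that involve none of $x_1,\dots,x_k$ commute with $J$ and do
not contribute to the imaginary part. There are $O(N)$ triples with at least two
indices in $\{1,\dots,k\}$, and each contributes $O(N^{6\beta-2})$. Each $j\le k$
lies in $\binom{N-k}2=\frac12N^2+O(N)$ other triples. By symmetry,
\[
2\im\langle J\psi_N,H_N\psi_N\rangle
=2\im\sum_{j=1}^k\big\langle J\psi_N,
\big(-\Delta_{x_j}+\tfrac12V^{\ell_N}_{j,k+1,k+2}\big)\psi_N\big\rangle
+O(N^{6\beta-1}).
\]
The kinetic terms converge because $J\Delta_{x_j}$ is bounded. All $j$ are
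treated alike, so in view of \eqref{eq:Gprime} it remains to prove
\begin{equation}\label{eq:key}
\lim_N\langle J\psi_N,V^{\ell_N}_{1,k+1,k+2}\psi_N\rangle
=2b_0\int\langle Ju^{\otimes k},|u(x_1)|^4u^{\otimes k}\rangle\,d\mu(u).
\end{equation}

We first take a fixed scale $\ell$. For functions or finite measures $f,g$ on
$\T^3$, let
\[
B^\ell(f,g)(x)=\iint V^\ell(x-y,x-z)f(y)g(z)\,dy\,dz.
\]
For functions this equals $\int_{\R^6}V(y,z)f(x-\ell y)g(x-\ell z)\,dy\,dz$.
Thus, for $2\le r<\infty$ and $f,g\in L^r$,
\begin{equation}\label{eq:B}
\|B^\ell(f,g)\|_{L^{r/2}}\le2b_0\|f\|_{L^r}\|g\|_{L^r},\qquad
\lim_{\ell\to0}\|B^\ell(f,g)-2b_0fg\|_{L^{r/2}}=0.
\end{equation}
Since $V^\ell$ is bounded and $\psi_N\Rightarrow\mu$,
\[
\lim_N\langle J\psi_N,V^\ell_{1,k+1,k+2}\psi_N\rangle
=\int\big\langle Ju^{\otimes k},
B^\ell(|u|^2,|u|^2)(x_1)\,u^{\otimes k}\big\rangle\,d\mu(u).
\]
For $u\in\cB_R$, both $|u|^2$ and $\overline{Ju^{\otimes k}}\,u^{\otimes k}$ are
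bounded in $L^3$. By \eqref{eq:B} with $r=3$ and bounded convergence, the last
integral tends to the right side of \eqref{eq:key} as $\ell\to0$. In the same
way,
\begin{equation}\label{eq:fixedenergy}
\lim_N\langle\psi_N,V^\ell_{1,2,3}\psi_N\rangle
\le2b_0\int\|u\|_{L^6}^6\,d\mu(u)\le C.
\end{equation}
Hence \eqref{eq:key} will follow from
\begin{equation}\label{eq:replace}
\lim_{\ell\to0}\limsup_N\big|\big\langle J\psi_N,
\big(V^{\ell_N}_{1,k+1,k+2}-V^\ell_{1,k+1,k+2}\big)\psi_N\big\rangle\big|=0.
\end{equation}

To prove \eqref{eq:replace}, put $n=N-k$ and $\mathbf y=(x_{k+1},\dots,x_N)$. We
introduce the empirical measure of these $n$ particles and the potential it
creates:
\[
\rho=\frac1n\sum_{j>k}\delta_{x_j},\qquad
U^\ell(x)=B^\ell(\rho,\rho)(x)=\frac1{n^2}\sum_{i,j>k}V^\ell(x-x_i,x-x_j)\ge0.
\]
Let $\E$ denote expectation with respect to the probability density
$|\psi_N|^2$.

\begin{lemma}\label{lem:empirical}
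We have
$\displaystyle\lim_{\ell\to0}\limsup_N\E\|U^{\ell_N}-U^\ell\|_{L^1(\T^3)}=0$.
\end{lemma}

We prove the lemma in \S\ref{sec:empirical}. Let $A$ be $J$ or the identity.
Both $\psi_N$ and $A\psi_N$ are symmetric in $\mathbf y$, and only $n$ of the
$n^2$ terms of $U^\ell$ have $i=j$. Thus, for $\ell_N\le\ell\le1$,
\begin{equation}\label{eq:average}
\langle A\psi_N,V^\ell_{1,k+1,k+2}\psi_N\rangle
=\langle A\psi_N,U^\ell(x_1)\psi_N\rangle+O(N^{6\beta-1}).
\end{equation}
By Cauchy--Schwarz,
\begin{multline*}
\big|\langle J\psi_N,(U^{\ell_N}-U^\ell)(x_1)\psi_N\rangle\big|^2\\
\le\big\langle J\psi_N,|U^{\ell_N}-U^\ell|(x_1)J\psi_N\big\rangle\,
\big\langle\psi_N,(U^{\ell_N}+U^\ell)(x_1)\psi_N\big\rangle.
\end{multline*}
The upper limit of the second factor is at most $C$, by \eqref{eq:average},
\eqref{eq:first}, and \eqref{eq:fixedenergy}. Since $J$ has a bounded kernel,
\[
|J\psi_N(x_1,\dots,x_k,\mathbf y)|^2
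\le C\int_{\T^{3k}}|\psi_N(\mathbf z,\mathbf y)|^2\,d\mathbf z,
\]
so the first factor is at most $C\,\E\|U^{\ell_N}-U^\ell\|_{L^1}$. Lemma
\ref{lem:empirical} and \eqref{eq:average} now give \eqref{eq:replace}, and with
it Proposition \ref{prop:static}. \qed

\subsection{Proof of Lemma \ref{lem:empirical}}\label{sec:empirical}

Let $\rho_p=n^{-1}\sum_{j>k}e^{-ip\cdot x_j}$. Then $|\rho_p|\le1$ and, by
symmetry,
\[
\E|\rho_p|^2\le\frac1n+|g_p|,\qquad
g_p=\langle\psi_N,e^{ip\cdot(x_1-x_2)}\psi_N\rangle.
\]
Let $a(\xi,\eta)$ be the $L^2$ norm, in $x_3,\dots,x_N$, of the Fourier
coefficient of $\psi_N$ in $(x_1,x_2)$ at $(\xi,\eta)$. We have
\[
|g_p|\le\sum_{\zeta,\xi}a(\xi+p,\zeta-\xi-p)\,a(\xi,\zeta-\xi).
\]
Using $\langle p\rangle\le2\langle\xi+p\rangle\langle\xi\rangle$ and then
Cauchy--Schwarz, we get
\begin{align*}
\sum_p\langle p\rangle^{1/4}|g_p|
&\le2\sum_\zeta\Big(\sum_\xi\langle\xi\rangle^{1/4}a(\xi,\zeta-\xi)\Big)^2\\
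&\le2\|S_1S_2\psi_N\|^2\,
\sup_\zeta\sum_\xi\langle\xi\rangle^{-3/2}\langle\zeta-\xi\rangle^{-2}\le C.
\end{align*}
In the last step we used \eqref{eq:moments} and bounded the summand by
$\langle\xi\rangle^{-7/2}+\langle\zeta-\xi\rangle^{-7/2}$. Put $K=N^{1/4}$, so
that $K^3/n\le CN^{-1/4}$. By Plancherel, for $1\le M\le K$,
\begin{equation}\label{eq:L2}
\E\|P_K\rho\|^2\le C,\qquad
\E\|P_K\rho-P_M\rho\|^2\le C\big(N^{-1/4}+M^{-1/4}\big).
\end{equation}

For $\ell_N\le\lambda\le1$, we now compare $U^\lambda$ with $2b_0(P_M\rho)^2$,
which does not depend on $\lambda$. We have
\[
U^\lambda(x)=\sum_{p,q}\widehat V(\lambda p,\lambda q)\,\rho_p\rho_q\,
e^{i(p+q)\cdot x},
\]
and $B^\lambda(P_K\rho,P_K\rho)$ is the part of this sum with $|p|,|q|\le K$. By
\eqref{eq:Fourier} with $r=6$,
\[
\|U^\lambda-B^\lambda(P_K\rho,P_K\rho)\|_{L^\infty}
\le CK^{-6}\lambda^{-12}\le CN^{12\beta-3/2}\to0.
\]
Next, by \eqref{eq:B} with $r=2$, Cauchy--Schwarz, and \eqref{eq:L2},
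\[
\E\|B^\lambda(P_K\rho,P_K\rho)-B^\lambda(P_M\rho,P_M\rho)\|_{L^1}
\le C\big(N^{-1/8}+M^{-1/8}\big).
\]
Finally, $|\rho_p|\le1$ implies $\|P_M\rho\|_{C^1}\le C_M$, so
\[
\|B^\lambda(P_M\rho,P_M\rho)-2b_0(P_M\rho)^2\|_{L^\infty}\le C_M\lambda.
\]
Apply these three bounds with $\lambda=\ell_N$ and with $\lambda=\ell$ to obtain
\[
\limsup_N\E\|U^{\ell_N}-U^\ell\|_{L^1}\le CM^{-1/8}+C_M\ell.
\]
Let $\ell\to0$ and then $M\to\infty$. \qed

\section{Uniqueness for the Energy-critical GP Hierarchy via Duality}
\label{sec:unique}

\begin{theorem}\label{thm:unique}
Let $\mu_t$, $t\ge0$, be phase invariant Borel probability measures on $\cB_R$
that satisfy \eqref{eq:Liouville} for every test operator. Then, for every
$T\ge0$ and every test operator $J$,
\[
\int G_J(u)\,d\mu_T(u)=\int G_J(\Phi_Tu)\,d\mu_0(u).
\]
\end{theorem}

This is a form of the uniqueness theorem for \eqref{eq:GP} in \cite{CHS}. Our
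proof uses only the following facts about the NLS.

\begin{theorem}[Ionescu--Pausader \cite{IP}]\label{thm:IP}
Let $b_0\ge0$. The strong solutions of \eqref{eq:NLS} define a group
$(\Phi_t)_{t\in\R}$ of maps of $H^1(\T^3)$ that preserve the $L^2$ norm and
commute with constant phases. Each orbit is continuous in $H^1$ and satisfies
$\Phi_tf=f+\int_0^tX(\Phi_sf)\,ds$ in $H^{-1}$. For all $R,T>0$ there is $L$
such that
\begin{equation}\label{eq:LipH1}
\|\Phi_tf-\Phi_tg\|_{H^1}\le L\|f-g\|_{H^1}
\qquad(|t|\le T,\ \ \|f\|_{H^1},\|g\|_{H^1}\le R).
\end{equation}
\end{theorem}

Appendix \ref{sec:app} locates these statements in \cite{IP}. Taking $g=0$ shows
that bounded subsets of $H^1$ stay bounded for bounded times. We need the
counterpart of \eqref{eq:LipH1} in the space where $X$ takes its values.

\begin{proposition}\label{prop:stable}
For all $R,T>0$ there is $L$ such that
\[
\|\Phi_tf-\Phi_tg\|_{H^{-1}}\le L\|f-g\|_{H^{-1}}
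\qquad(|t|\le T,\ \ \|f\|_{H^1},\|g\|_{H^1}\le R).
\]
\end{proposition}

We prove Proposition \ref{prop:stable} in \S\ref{sec:stable}, after using it.

\subsection{Uniqueness through Stability}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Fix $M$, and regard $Y=P_ML^2$ as a finite dimensional real vector space.

\emph{Step 1: General test functions.} We claim that, for every smooth
$F:\R\times Y\to\R$,
\begin{multline}\label{eq:transport}
\int F(T,P_Mu)\,d\mu_T-\int F(0,P_Mu)\,d\mu_0\\
=\int_0^T\int\Big(\partial_tF(t,P_Mu)+\partial_vF(t,P_Mu)[P_MX(u)]\Big)
\,d\mu_t\,dt.
\end{multline}
The average over phases of a real polynomial in $P_Mu$ is a constant plus a
finite sum of functions $G_J$. This averaging changes neither side of
\eqref{eq:Liouville}, because $\mu_t$ is phase invariant and
$X(e^{i\theta}u)=e^{i\theta}X(u)$. So \eqref{eq:Liouville} holds for every real
polynomial in finitely many Fourier modes. These polynomials are dense in
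$C(\cB_R)$ by Stone--Weierstrass, hence $t\mapsto\mu_t$ is weakly continuous.
Also $P_MX$ is continuous on $\cB_R$, where convergence in $L^2$ implies
convergence in $L^5$. The integrands in time are therefore continuous, and the
product rule gives \eqref{eq:transport} for polynomials $F(t,v)$. The claim
follows by approximating $F$ by polynomials in the $C^1$ norm on a large ball.

\emph{Step 2: The test function given by the flow.} Let
\[
F(t,v)=G_J(\Phi_{T-t}v),\qquad(t,v)\in\R\times Y.
\]
This function is continuous. Let $-1\le t\le T+1$, let $v,z\in Y$ with
$\|v\|_{H^1}\le R+1$, and let $0<\tau\le(1+\|z\|_{H^1})^{-1}$. By the group
property, $F(t,v)=G_J(\Phi_{T-t-\tau}\Phi_\tau v)$. Since $G_J$ is Lipschitz for
the $H^{-1}$ norm on bounded sets, Proposition \ref{prop:stable} gives
\begin{equation}\label{eq:increment}
\begin{split}
|F(t+\tau,v+\tau z)-F(t,v)|&\le L\|v+\tau z-\Phi_\tau v\|_{H^{-1}}\\
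&\le L\int_0^\tau\|z-X(\Phi_sv)\|_{H^{-1}}\,ds.
\end{split}
\end{equation}
Here $L$ depends on $J,R,T$ but \emph{not on $M$}.

For $0<\delta\le1$, let $F^\delta$ be the convolution of $F$ with a smooth
probability density on $\R\times Y$ supported in
$\{|t|+\|v\|_{H^1}\le\delta\}$. Average \eqref{eq:increment} against this
density, divide by $\tau$, and let $\tau\to0$. By bounded convergence, for
$0\le t\le T$, $\|v\|_{H^1}\le R$, and $z\in Y$,
\begin{align*}
\big|\partial_tF^\delta(t,v)+\partial_vF^\delta(t,v)[z]\big|
&\le L\sup_{\|v'-v\|_{H^1}\le\delta}\|z-X(v')\|_{H^{-1}}\\
&\le L\|z-X(v)\|_{H^{-1}}+C\delta.
\end{align*}
Insert $F^\delta$ into \eqref{eq:transport}, use this bound with $v=P_Mu$ and
$z=P_MX(u)$, and let $\delta\to0$. We obtain
\begin{multline*}
\Big|\int G_J(P_Mu)\,d\mu_T-\int G_J(\Phi_TP_Mu)\,d\mu_0\Big|\\
\le L\int_0^T\int\|P_MX(u)-X(P_Mu)\|_{H^{-1}}\,d\mu_t\,dt.
\end{multline*}

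\emph{Step 3: The limit $M\to\infty$.} For each $u\in\cB_R$ we have $P_Mu\to u$
in $H^1$, and both $P_MX(u)$ and $X(P_Mu)$ tend to $X(u)$ in $H^{-1}$. All three
integrands above are bounded uniformly in $M$ and $u$. Bounded convergence
finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stable}}\label{sec:stable}

Constants here depend only on $R,T,b_0$. Fix $|t|\le T$. It suffices to show
that, for $f,g$ in the ball of radius $R$ with $0<\eps=\|f-g\|_{H^1}\le1$,
\begin{equation}\label{eq:almost}
\|\Phi_tf-\Phi_tg\|_{H^{-1}}\le L\|f-g\|_{H^{-1}}+C\eps^2.
\end{equation}
Indeed, for general $f,g$, cut the segment between them into $n$ equal pieces
and add \eqref{eq:almost} over the pieces. The errors total
$C\|f-g\|_{H^1}^2/n$, which tends to zero.

Let $\|\chi\|_{H^1}=1$. We perturb the solution $u(s)=\Phi_sf$ once at time $0$
and once at time $t$:
\[
w_1(s)=\Phi_sg-u(s),\qquad w_2(s)=\Phi_{s-t}\big(u(t)+\eps\chi\big)-u(s).
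\]
Then $w_1(0)=g-f$ and $w_2(t)=\eps\chi$. By \eqref{eq:LipH1}, applied on a larger
ball, $\|w_j(s)\|_{H^1}\le L\eps$ for $s$ between $0$ and $t$. Expanding the
nonlinearity gives
\[
i\partial_sw_j=\mathcal Lw_j+r_j,\qquad
\mathcal Lw=-\Delta w+3b_0|u|^4w+2b_0|u|^2u^2\,\overline w,
\]
where $|r_j|\le C(|u|+|w_j|)^3|w_j|^2$. Hence
$\|r_j\|_{H^{-1}}\le C\|r_j\|_{L^{6/5}}\le C\eps^2$. The expression
\[
\re\langle w_1,\mathcal Lw_2\rangle
=\re\int\Big(\nabla\overline{w_1}\cdot\nabla w_2+3b_0|u|^4\,\overline{w_1}\,w_2
+2b_0|u|^2u^2\,\overline{w_1}\,\overline{w_2}\Big)dx
\]
is symmetric in $w_1$ and $w_2$. Since $w_j\in C_sH^1\cap C^1_sH^{-1}$, we may
differentiate their pairing, and the terms containing $\mathcal L$ cancel:
\[
\frac d{ds}\im\langle w_1,w_2\rangle
=\re\langle r_1,w_2\rangle-\re\langle w_1,r_2\rangle=O(\eps^3).
\]
Integrating from $0$ to $t$, we find
\[
\eps\,|\im\langle w_1(t),\chi\rangle|
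\le|\langle g-f,w_2(0)\rangle|+C\eps^3
\le L\eps\|g-f\|_{H^{-1}}+C\eps^3.
\]
Divide by $\eps$ and take the supremum over $\chi$ to get \eqref{eq:almost}.
\qed

\section{Concluding the Proof of the Main Theorem}\label{sec:end}

Theorems \ref{thm:conv} and \ref{thm:unique} give Theorem \ref{thm:cutoff},
since test operators separate trace class operators. It remains to remove the
cutoff. We do not need the truncated data to be asymptotically factorized.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (a) and (b), $\|\phi(t)\|=\|\phi_0\|=1$. Put
\[
e_N^{(k)}(t)=1-\big\langle\phi(t)^{\otimes k},
\gamma_N^{(k)}(t)\phi(t)^{\otimes k}\big\rangle.
\]
We have the standard inequalities
\begin{equation}\label{eq:standard}
e_N^{(k)}\le k\,e_N^{(1)},\qquad
\Tr\big|\gamma_N^{(k)}-|\phi\rangle\langle\phi|^{\otimes k}\big|
\le2\big(e_N^{(k)}\big)^{1/2}.
\end{equation}
The first is $1-p_1\cdots p_k\le\sum_j(1-p_j)$ for commuting projections $p_j$.
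The second is an equality for pure states and extends to mixtures by the
triangle inequality and the concavity of the square root. So it suffices to fix
$t$ and show that $e_N^{(1)}(t)\to0$.

Let $\Pi$ be the orthogonal projection onto $\cE_N^R$. By (c),
\[
\|(1-\Pi)\psi_N(0)\|^2\le R^{-2}\langle\psi_N(0),h_N\psi_N(0)\rangle\le CR^{-2}.
\]
For large $R$, let $\widetilde\psi_N$ solve \eqref{eq:Nbody} with datum
$\Pi\psi_N(0)/\|\Pi\psi_N(0)\|$, and let $\widetilde\gamma_N^{(k)}$ be its
marginals. The evolution is unitary and partial traces contract the trace norm.
Hence
\begin{equation}\label{eq:close}
\Tr\big|\gamma_N^{(k)}(s)-\widetilde\gamma_N^{(k)}(s)\big|
\le2\|\psi_N(0)-\widetilde\psi_N(0)\|\le C_0/R,
\end{equation}
with $C_0$ independent of $N,k,s,R$.

Take a subsequence along which $e_N^{(1)}(t)$ tends to its upper limit, and
apply Theorem \ref{thm:cutoff} to $\widetilde\psi_N$ along it. By (b) and
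\eqref{eq:standard}, $e_N^{(k)}(0)\to0$. Thus \eqref{eq:close} at $s=0$ yields
\[
\int|\langle\phi_0,u\rangle|^{2k}\,d\mu_0(u)\ge1-C_0/R\qquad\text{for all }k.
\]
Letting $k\to\infty$, we see that the circle
$\{e^{i\theta}\phi_0:\theta\in\R\}$ has $\mu_0$-measure at least $1-C_0/R$. On
this circle $|\langle\phi(t),\Phi_tu\rangle|=1$. Therefore
\[
\lim_N\big\langle\phi(t),\widetilde\gamma_N^{(1)}(t)\phi(t)\big\rangle
=\int|\langle\phi(t),\Phi_tu\rangle|^2\,d\mu_0(u)\ge1-C_0/R.
\]
By \eqref{eq:close} at $s=t$, we get $\limsup_Ne_N^{(1)}(t)\le2C_0/R$. Let
$R\to\infty$.
\end{proof}

\appendix

\section{Lipschitz Dependence for NLS}\label{sec:app}

We indicate where Theorem \ref{thm:IP} is found in \cite{IP}, using the
numbering of the arXiv version. The case $b_0=0$ is trivial, and multiplying
$\phi$ by $b_0^{1/4}$ reduces the case $b_0>0$ to $b_0=1$. That paper works with
the space $X^1(I)\subset C(I;H^1)$ of Herr, Tataru, and Tzvetkov \cite{HTT},
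whose norm controls that of $L^\infty(I;H^1)$, and with a weaker space-time norm
$Z(I)$. A strong solution is a solution of the Duhamel equation that lies in
$X^1$. The following is proved there.

\begin{itemize}
\item[(i)] \cite[Theorem 1.1]{IP}: Each datum in $H^1(\T^3)$ has a unique global
strong solution, and mass and energy are conserved.
\item[(ii)] \cite[Theorem 6.1 and the definitions before it]{IP}: The norms
$\|u\|_{Z(I)}$ are bounded uniformly over strong solutions of bounded energy and
intervals with $|I|\le1$.
\item[(iii)] \cite[Proposition 3.4]{IP}, with zero error term: Let $u$ be a
strong solution on an open interval $I\ni0$, $|I|\le1$, with
$\|u\|_{Z(I)}+\|u\|_{L^\infty(I;H^1)}\le A$. If
$\|g-u(0)\|_{H^1}\le\eps<\eps_1(A)$, then the strong solution $v$ with $v(0)=g$
satisfies $\|v-u\|_{X^1(I)}\le C(A)\eps$.
\end{itemize}

All assertions of Theorem \ref{thm:IP} except \eqref{eq:LipH1} follow from (i).
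By (i) and (ii), one value $A=A(R)$ serves in (iii) for all data in the ball of
radius $R$. This gives \eqref{eq:LipH1} for $|t|<\frac12$ and
$\|f-g\|_{H^1}<\eps_1(A)$. Subdividing the segment from $f$ to $g$ removes the
second restriction. Iterating in time removes the first, since the conservation
laws keep the orbits in a fixed ball.

\end{document}
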